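\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}_\lambda}
\newcommand{\Lt}{\widetilde{L}_\lambda}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short derivation of constrained quantum dynamics on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of de Oliveira's theorem on the limit dynamics of a charged particle held near a compact surface by a potential of strength $\lambda^4$. It rests on one integration by parts in the normal variable and on Duhamel's formula. We obtain convergence for every square-integrable state, and an error of order $(1+t)/\lambda$ for smooth, rapidly decreasing states. The original statement asserts a rate for every square-integrable state. We show by an example that this assertion is false, and we prove that rate under an explicit regularity condition.
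\end{abstract}

\section{Introduction}

A spinless charged particle in $\R^3$, with magnetic potential $A$ and electric potential $V$, evolves according to $i\partial_t\psi=H\psi$, where
\[
  H=(id+A)^*(id+A)+V.
\]
Here $d$ is the differential and $A$ is regarded as a one-form. To keep the particle near a compact surface $\Sigma$, one adds a potential $W\ge0$ that vanishes on $\Sigma$ and studies
\[
  H_\lambda=H+\lambda^4W
\]
for large $\lambda$. What motion remains in the limit?

The expected answer is a fast oscillation across $\Sigma$, together with a motion along $\Sigma$ that feels the tangential part of $A$ and an extra potential built from the curvatures. The formal derivation is due to Jensen and Koppe \cite{JK} and da Costa \cite{daC}, and with a magnetic field to Ferrari and Cuoghi \cite{FC}. Froese and Herbst \cite{FH} gave a proof for $A=0$ and quadratic $W$, in any codimension. De Oliveira \cite[Theorem 1]{dO} extended their method, for surfaces, to magnetic fields and anharmonic $W$. Our purpose is to give a short proof of his theorem.

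The statement needs one correction. In \cite{dO} the error is claimed to be $O(\lambda^{s-1})$ for every $0<s<1$ and \emph{every} initial state in $L^2$. This is false: no rate at all holds for every state (Proposition \ref{p:norate}). The argument in \cite{dO} starts by restricting to the dense set $C_0^\infty$, a reduction that preserves convergence but not its rate. Under the same hypotheses on the metric and the potentials, we prove convergence for every state in $L^2$, and the rate $\lambda^{s-1}$ on an explicit Sobolev-type space containing $C_0^\infty$. The endpoint $s=0$ is included.

The proofs in \cite{FH,dO} control derivatives of the exact solution. They use energy cutoffs, resolvent estimates in charts, the Helffer--Sj\"ostrand formula and a Gronwall argument for the tangential energy. We use none of these. The only property of the exact evolution that enters our estimates is that it is unitary.

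We take the geometric setting from \cite{FH,dO}, where a Duhamel formula with a cutoff also appears. Our weighted estimate is an elementary one-dimensional analogue of their energy bounds (see \cite[Lemma 4]{dO}). Evaluating Duhamel's formula on the approximate solution is a standard device; for approximations by decoupled dynamics see \cite{BCFLL}. Norms built from operators that commute with the flow are familiar from strongly confined nonlinear equations \cite{BCM,FMS}. Other approaches to constrained systems include the adiabatic theory of Wachsmuth and Teufel \cite{WT}, which treats a different scaling, and the norm-resolvent analysis of magnetic Dirichlet layers by Krej\v{c}i\v{r}\'{i}k, Raymond and Tu\v{s}ek \cite{KRT}. No result from these papers is used below.

Section \ref{s:main} fixes the notation and states Theorem \ref{t:main}. In Section \ref{s:coord} we compute the Hamiltonians near $\Sigma$. Section \ref{s:example} contains the counterexample, which is not needed for the theorem. In Section \ref{s:ebounds} we prove the weighted estimate, and in Section \ref{s:proof} we deduce Theorem \ref{t:main}.

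\section{Main result and method of proof}\label{s:main}

Let $\Sigma\subset\R^3$ be a smooth compact surface without boundary, with area element $d\sigma$. It has a smooth unit normal $\nu$, by which we identify the normal bundle $N\Sigma$ with $\Sigma\times\R$. Fix $\delta>0$ such that $(\sigma,r)\mapsto\sigma+r\nu(\sigma)$ is a diffeomorphism from $N\Sigma_\delta=\Sigma\times(-\delta,\delta)$ onto a neighborhood of $\Sigma$.

We carry the Euclidean metric and the potentials to $N\Sigma_\delta$ and extend them smoothly to $N\Sigma$. The Riemannian density of the extended metric is written $\dvol=\rho(\sigma,r)\,d\sigma\,dr$. From now on
\[
  H_\lambda=(id+A)^*(id+A)+V+\lambda^4W
  \qquad\text{on } L^2(N\Sigma,\dvol).
\]

Two unitary transformations prepare the limit. The first is the gauge transformation $S_\gamma=e^{i\gamma}$, where $\gamma$ is smooth and real with
\begin{equation}\label{gauge}
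  (A-d\gamma)(\partial_r)=0\ \text{ on } N\Sigma_\delta,
  \qquad d(\gamma|_\Sigma)=0.
\end{equation}
For instance, $\gamma(\sigma,r)=\int_0^rA(\partial_r)(\sigma,r')\,dr'$ will do. The second is the dilation $y=\lambda r$ combined with a change of density:
\[
  (U_\lambda\psi)(\sigma,r)=\lambda^{1/2}\rho(\sigma,r)^{-1/2}\psi(\sigma,\lambda r).
\]
It maps $\Hh=L^2(\Sigma\times\R,d\sigma\,dy)$, which is the space $L^2(N\Sigma,\dvol_{N\Sigma})$ of \cite{dO}, onto $L^2(N\Sigma,\dvol)$. The exact Hamiltonian on $\Hh$ is
\[
  \boxed{L_\lambda=U_\lambda^*S_\gamma^*H_\lambda S_\gamma U_\lambda.}
\]

To define the effective Hamiltonian, let $k_1,k_2$ be the principal curvatures of $\Sigma$ and let $A_\Sigma$ be the pull-back of $A$ to $\Sigma$. Let $p(\sigma,r)$ be the Taylor polynomial of degree four of $W(\sigma,\cdot)$ at $r=0$. Put
\begin{align*}
  H_\Sigma&=(id+A_\Sigma)^*(id+A_\Sigma)+V(\sigma,0)+K,
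  \qquad K=k_1k_2-\tfrac14(k_1+k_2)^2,\\
  H_{O,\lambda}&=-\partial_y^2+\lambda^2p(\sigma,y/\lambda),
\end{align*}
where $H_\Sigma$ acts in the variable $\sigma$ only, and
\[
  \boxed{L_{0,\lambda}=H_\Sigma+\lambda^2H_{O,\lambda}.}
\]
We let $L_\lambda$ and $L_{0,\lambda}$ denote any self-adjoint extensions of these operators from $C_0^\infty(\Sigma\times\R)$ (see Remark \ref{r:sa}). Regularity of states is measured by
\[
  \Lambda=1-\Delta_\Sigma-\partial_y^2+y^2 .
\]
This self-adjoint operator has discrete spectrum. The intersection of the domains of its powers is the Schwartz space $\Ss$ of smooth functions on $\Sigma\times\R$ that decrease rapidly in $y$ with all their derivatives.

\begin{thm}\label{t:main}
In the setting above, let the extended metric be complete, let $A$ and $V$ be bounded, and assume:
\begin{enumerate}[\rm (i)]
  \item $W(\sigma,r)\ge\kappa r^2$ for a constant $\kappa>0$;
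  \item $W(\sigma,0)=0$, $dW(\sigma,0)=0$ and $\partial_r^2W(\sigma,0)>0$;
  \item $\partial_\sigma W(\sigma,r)=O(|r|^5)$ as $r\to0$, for each $\sigma$.
\end{enumerate}
Then for every $\psi\in\Hh$ and $T>0$,
\begin{equation}\label{limit}
  \lim_{\lambda\to\infty}\ \sup_{t\in[0,T]}
  \big\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\big\|=0.
\end{equation}
Moreover, there is a constant $C$ such that, for all $\lambda\ge1$, $T>0$, $0\le s<1$ and $\psi\in D(\Lambda^{3(1-s)})$,
\begin{equation}\label{main}
  \sup_{t\in[0,T]}\big\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\big\|
  \le C(1+T)\,\lambda^{s-1}\,\big\|\Lambda^{3(1-s)}\psi\big\|.
\end{equation}
In particular, the error is $O(\lambda^{-1})$ for every $\psi\in\Ss$.
\end{thm}

By (iii), the Taylor coefficients of $W$ in $r$ up to order four have zero derivative along $\Sigma$. With (i), (ii) and compactness, this gives
\begin{equation}\label{taylor}
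  p=ar^2+br^3+cr^4,\qquad a\ge\kappa,\qquad
  |W-p|\le C|r|^5\ \text{ on } N\Sigma_\delta,
\end{equation}
where $a,b,c$ are constant on each connected component of $\Sigma$. They commute with $H_\Sigma$, and we suppress their dependence on the component. Here and below, $C$ is independent of $\lambda$, of time and of the state.

\begin{rem}\label{r:sa}
Self-adjoint extensions exist: $L_\lambda$ is bounded below, and on each component $L_{0,\lambda}$ is the sum of $H_\Sigma$ and a real ordinary differential operator in $y$. The extension of $L_{0,\lambda}$ need not be unique, because $c$ may be negative, as for $W=r^2-r^4+r^6$. The theorem holds for every choice. In the coordinate formulas of \cite{dO}, the operator $H_{O,\lambda}$ is also written with $W$ in place of $p$. Lemma \ref{l:coord}, and hence the theorem, holds for that definition as well.
\end{rem}

The method is to compare both evolutions with a third one. Its generator $\Lt$ is obtained from $L_{0,\lambda}$ by cutting off the cubic and quartic terms, so that the normal potential is comparable to $y^2$, uniformly in $\lambda$. Variables separate for $\Lt$, so all powers of the tangential and normal energies are conserved. Near $\Sigma$, both $L_\lambda$ and $L_{0,\lambda}$ differ from $\Lt$ by terms of size $\lambda^{-1}(|y|+|y|^5)$ and $\lambda^{-1}yH_\Sigma$. The conserved quantities bound these terms for all time, and Duhamel's formula finishes the proof.

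\section{Coordinate expressions}\label{s:coord}

Let $L_{\sharp\lambda}$ stand for either $L_\lambda$ or $L_{0,\lambda}$.

\begin{lem}[The Hamiltonians near $\Sigma$]\label{l:coord}
On $C_0^\infty(\Sigma\times(-\lambda\delta,\lambda\delta))$,
\begin{equation}\label{form}
  L_{\sharp\lambda}=-\lambda^2\partial_y^2+\lambda^4W_\sharp(\sigma,y/\lambda)+P_\sharp(y/\lambda).
\end{equation}
Here $W_\sharp$ is $W$ or $p$, and $P_\sharp(r)$ is a second-order differential operator on $\Sigma$, independent of $\lambda$, with coefficients smooth in $(\sigma,r)\in N\Sigma_\delta$ and with $P_\sharp(0)=H_\Sigma$.
\end{lem}

\begin{proof}
For $L_{0,\lambda}$, take $W_\sharp=p$ and $P_\sharp(r)=H_\Sigma$. We turn to $L_\lambda$.

The derivative of $\sigma+r\nu(\sigma)$ sends $\partial_r$ to $\nu$, and a tangent vector $X$ to the tangent vector $(1+r\,d\nu)X$. So on $N\Sigma_\delta$ the metric is $dr^2+g_r$, where $g_r$ is a smooth family of metrics on $\Sigma$, $g_0$ is the induced metric, and
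\[
  \rho=(1-rk_1)(1-rk_2).
\]
By \eqref{gauge}, $A-d\gamma$ is there a family $\alpha_r$ of one-forms on $\Sigma$, with $\alpha_0=A_\Sigma$. Let $M_r=(id+\alpha_r)^*(id+\alpha_r)$ be the magnetic Laplacian on $(\Sigma,g_r)$. Then
\[
  S_\gamma^*H_\lambda S_\gamma=-\rho^{-1}\partial_r\,\rho\,\partial_r+M_r+V+\lambda^4W .
\]
Put $\varphi=\rho^{1/2}$ and denote $r$-derivatives by primes. Since
\[
  -\varphi^{-1}\big(\varphi^2(f/\varphi)'\big)'=-f''+(\varphi''/\varphi)f,
\]
conjugation by $U_\lambda$ gives \eqref{form} with $W_\sharp=W$ and
\begin{equation}\label{P}
  P_\sharp(r)=\varphi M_r\varphi^{-1}+V(\cdot,r)+\varphi''/\varphi .
\end{equation}
At $r=0$ we have $\varphi=1$ and $\varphi''=\frac12\rho''-\frac14(\rho')^2=K$. Hence $P_\sharp(0)=H_\Sigma$.
\end{proof}

\section{Absence of a rate for arbitrary states}\label{s:example}

Let $\Sigma$ be the unit sphere with the outward normal, and take
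\[
  \delta=\tfrac12,\qquad A=0,\qquad V=0,\qquad \gamma=0,\qquad W=r^2.
\]
Give $N\Sigma$ the complete metric $dr^2+\varphi(r)^2g_0$, where $\varphi$ is smooth and positive, equals $1+r$ for $|r|\le\frac12$, and equals $1$ for large $|r|$. These data satisfy the hypotheses of Theorem \ref{t:main}, which are those of \cite[Theorem 1]{dO}.

\begin{prop}\label{p:norate}
Let $\varepsilon(\lambda)>0$ tend to zero as $\lambda\to\infty$. For the data above there is $\psi\in\Hh$ such that, for every $0<t<4\pi$,
\[
  \limsup_{\lambda\to\infty}\ \varepsilon(\lambda)^{-1}
  \big\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\big\|=\infty .
\]
\end{prop}

With $\varepsilon(\lambda)=1/\log(2+\lambda)$ we obtain a single state for which the bound $C\lambda^{s-1}$ fails for every $s<1$ and every $T>0$.

\begin{proof}
The metric has the form $dr^2+g_r$ everywhere, so \eqref{form} and \eqref{P} hold on all of $\Sigma\times\R$. Also $K=0$. For each $\ell\ge1$ choose a normalized spherical harmonic $Y_\ell$ of degree $\ell$. On $Y_\ell\otimes L^2(\R)$ the two operators act as
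\begin{align*}
  L_{0,\lambda}&=\lambda^2(-\partial_y^2+y^2)+\ell(\ell+1),\\
  L_\lambda&=\lambda^2(-\partial_y^2+y^2)+\ell(\ell+1)\,\varphi(y/\lambda)^{-2}+(\varphi''/\varphi)(y/\lambda).
\end{align*}
These are bounded perturbations of a harmonic oscillator, hence essentially self-adjoint on $C_0^\infty(\R)$. It follows that the mutually orthogonal spaces $Y_\ell\otimes L^2(\R)$ are invariant under both groups.

Now take $\lambda=\lambda_\ell=\sqrt{\ell(\ell+1)}$. Uniformly in $r\in\R$ we have $\varphi^{-2}=1-2r+3r^2+O(|r|^3)$ and $\varphi''/\varphi=O(|r|^3)$. Completing the square, we find on $Y_\ell\otimes L^2(\R)$ that
\[
  L_\lambda=\lambda^2\big(-\partial_y^2+\omega^2(y-y_0)^2\big)+\lambda^2-\omega^{-2}+O(|y|^3/\lambda),
\]
where $\omega=(1+3\lambda^{-2})^{1/2}$ and $y_0=\lambda^{-1}\omega^{-2}$. Without the last term, this operator has the normalized eigenfunction $G_\ell=(\omega/\pi)^{1/4}e^{-\omega(y-y_0)^2/2}$, with eigenvalue
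\[
  \lambda^2\omega+\lambda^2-\omega^{-2}=2\lambda^2+\tfrac12+O(\lambda^{-2}).
\]
Therefore
\[
  \big\|\big(e^{-itL_\lambda}-e^{-it(2\lambda^2+1/2)}\big)Y_\ell G_\ell\big\|
  \le t\,\big\|(L_\lambda-2\lambda^2-\tfrac12)Y_\ell G_\ell\big\|\le Ct/\lambda .
\]
As $\ell\to\infty$, $G_\ell$ tends in $L^2(\R)$ to $G=\pi^{-1/4}e^{-y^2/2}$. Since $L_{0,\lambda}Y_\ell G=2\lambda^2Y_\ell G$, we conclude that
\begin{equation}\label{phase}
  \lim_{\ell\to\infty}\big\|\big(e^{-itL_{\lambda_\ell}}-e^{-itL_{0,\lambda_\ell}}\big)Y_\ell G\big\|
  =|e^{-it/2}-1|>0 .
\end{equation}
Choose $\ell_1<\ell_2<\cdots$ with $\varepsilon(\lambda_{\ell_j})\le j^{-2}$, and set $\psi=\sum_{j\ge1}j^{-1}Y_{\ell_j}G$. By invariance, orthogonality and \eqref{phase}, the quotient in the proposition is at least $j\,(|e^{-it/2}-1|-o(1))$ at $\lambda=\lambda_{\ell_j}$.
\end{proof}

\section{Energy bounds}\label{s:ebounds}

We return to the general setting. Fix $\chi\in C_0^\infty((-\delta,\delta))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. We take its support so small that $|br+cr^2|\le\kappa/2$ on it. Then
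\[
  q(r)=a+\chi(r)(br+cr^2)\ge\kappa/2,
\]
the function $q$ and its derivatives are bounded, and $r^2q=p$ near $r=0$. Define
\[
  \boxed{N_\lambda=-\partial_y^2+y^2q(y/\lambda),\qquad \Lt=H_\Sigma+\lambda^2N_\lambda,}
\]
and, for $f\in\Ss$,
\[
  \En(f)=\sum_{j+k\le3}\|H_\Sigma^jN_\lambda^kf\| .
\]

For fixed $\lambda$, the operator $\Lt$ is the sum of $B=H_\Sigma+\lambda^2(-\partial_y^2+ay^2)$ and a real potential in $C_0^\infty$. The operator $B$ is diagonalized by products of eigenfunctions of $H_\Sigma$ and Hermite functions, and the graph norms of its powers define the space $\Ss$. By local elliptic regularity, a potential in $C_0^\infty$ maps each $D(B^k)$ into itself. So $\Lt$ is self-adjoint on $D(B)$ and, by induction, $D(\Lt^k)=D(B^k)$ for all $k$. Hence for $\psi\in\Ss$ the orbit $u(t)=e^{-it\Lt}\psi$ is a smooth curve in $\Ss$.

Since $H_\Sigma$ and $N_\lambda$ commute on $\Ss$, each $H_\Sigma^jN_\lambda^ku(t)$ solves the same Schr\"odinger equation as $u(t)$, and so has constant norm. Thus
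\begin{equation}\label{conserved}
  \En(u(t))=\En(\psi)\qquad\text{for all } t.
\end{equation}

\begin{lem}[Energy bounds]\label{l:energy}
For all $\lambda\ge1$ and $f\in\Ss$,
\begin{gather}
  \|(1+y^6)f\|+\|y^3\partial_yf\|+\|yH_\Sigma f\|\le C\,\En(f),\label{lower}\\
  \En(f)\le C\|\Lambda^3f\|.\label{upper}
\end{gather}
\end{lem}

\begin{proof}
For an integer $m\ge1$, integration by parts in $y$ and the bound $q\ge\kappa/2$ give
\[
  \operatorname{Re}\langle y^{2m}f,N_\lambda f\rangle
  \ge\|y^m\partial_yf\|^2+\tfrac\kappa2\|y^{m+1}f\|^2-m(2m-1)\|y^{m-1}f\|^2 .
\]
The left-hand side is at most $\frac\kappa4\|y^{m+1}f\|^2+\frac1\kappa\|y^{m-1}N_\lambda f\|^2$. Hence
\begin{equation}\label{step}
  \|y^{m+1}f\|+\|y^m\partial_yf\|\le C_m\big(\|y^{m-1}N_\lambda f\|+\|y^{m-1}f\|\big).
\end{equation}
Using \eqref{step} with $m=5,3,1$ in turn, we bound $\|y^6f\|$ and $\|y^3\partial_yf\|$ by $C\sum_{k\le3}\|N_\lambda^kf\|$. The case $m=1$ applied to $H_\Sigma f$, with $|y|\le1+y^2$, bounds $\|yH_\Sigma f\|$ by $C(\|H_\Sigma N_\lambda f\|+\|H_\Sigma f\|)$. This gives \eqref{lower}.

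Each $y$-derivative of $q(y/\lambda)$ is bounded uniformly in $\lambda\ge1$. So $N_\lambda^k$ is a sum of monomials $y^l\partial_y^n$ with $l+n\le2k$, multiplied by uniformly bounded functions. Writing $y$ and $\partial_y$ in terms of creation and annihilation operators, we get $\|N_\lambda^kf\|\le C\|(-\partial_y^2+y^2)^kf\|$. Since $H_\Sigma^j$ is a differential operator of order $2j$ on $\Sigma$, for $j+k\le3$ we obtain
\[
  \|H_\Sigma^jN_\lambda^kf\|\le C\|(1-\Delta_\Sigma)^j(-\partial_y^2+y^2)^kf\|\le C\|\Lambda^3f\|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\chi_\lambda(y)=\chi(y/\lambda)$. For $f\in\Ss$, the function $\chi_\lambda f$ belongs to $C_0^\infty(\Sigma\times(-\lambda\delta,\lambda\delta))$, and so to the domain of $L_{\sharp\lambda}$. With $r=y/\lambda$, Lemma \ref{l:coord} gives
\begin{align*}
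  (L_{\sharp\lambda}\chi_\lambda-\chi_\lambda\Lt)f
  ={}&\chi(r)\big(P_\sharp(r)-H_\Sigma\big)f+\lambda^4\chi(r)\big(W_\sharp-r^2q\big)f\\
  &-2\lambda\chi'(r)\partial_yf-\chi''(r)f .
\end{align*}
The coefficients of $P_\sharp(r)-H_\Sigma$ are smooth and vanish at $r=0$. By the elliptic estimate for $H_\Sigma$ on the compact surface $\Sigma$, we have for $r\in\supp\chi$ and $v\in C^\infty(\Sigma)$
\[
  \|(P_\sharp(r)-H_\Sigma)v\|_{L^2(\Sigma)}\le C|r|\,\|v\|_{H^2(\Sigma)}
  \le C|r|\big(\|H_\Sigma v\|_{L^2(\Sigma)}+\|v\|_{L^2(\Sigma)}\big).
\]
By \eqref{taylor}, and because $\chi=1$ near $0$, we also have
\[
  \chi(r)\,|W_\sharp-r^2q|\le C|r|^5,\qquad
  |\chi'(r)|\le C|r|^3,\qquad
  |\chi''(r)|+|1-\chi(r)|\le C|r| .
\]
Substituting $r=y/\lambda$ and using \eqref{lower}, we find for $\lambda\ge1$
\begin{equation}\label{residual}
\begin{split}
  &\|(L_{\sharp\lambda}\chi_\lambda-\chi_\lambda\Lt)f\|+\|(1-\chi_\lambda)f\|\\
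  &\qquad\le\frac C\lambda\big(\|yH_\Sigma f\|+\|yf\|+\|y^5f\|+\|y^3\partial_yf\|\big)
  \le\frac C\lambda\,\En(f).
\end{split}
\end{equation}

Now let $\psi\in\Ss$ and $u(t)=e^{-it\Lt}\psi$. Differentiating $e^{itL_{\sharp\lambda}}\chi_\lambda u(t)$ gives Duhamel's formula
\[
  \chi_\lambda u(t)-e^{-itL_{\sharp\lambda}}\chi_\lambda\psi
  =i\int_0^te^{-i(t-\tau)L_{\sharp\lambda}}
  (L_{\sharp\lambda}\chi_\lambda-\chi_\lambda\Lt)u(\tau)\,d\tau .
\]
By \eqref{conserved} and \eqref{upper}, $\En(u(\tau))\le C\|\Lambda^3\psi\|$ for all $\tau$. We use \eqref{residual} to bound the integrand and to remove the two cutoffs on the left. For $t\ge0$ this yields
\begin{equation}\label{compare}
  \big\|e^{-it\Lt}\psi-e^{-itL_{\sharp\lambda}}\psi\big\|\le C(1+t)\lambda^{-1}\|\Lambda^3\psi\| .
\end{equation}
This holds for both $L_\lambda$ and $L_{0,\lambda}$. The triangle inequality gives \eqref{main} for $s=0$ and $\psi\in\Ss$.

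Finally, let $\psi\in\Hh$ and $\psi_R=\mathbf 1_{[0,R]}(\Lambda^3)\psi$. This is a finite sum of eigenfunctions of $\Lambda$, so it lies in $\Ss$. By unitarity and the case just proved,
\[
  \sup_{t\in[0,T]}\big\|e^{-itL_\lambda}\psi-e^{-itL_{0,\lambda}}\psi\big\|
  \le2\|\psi-\psi_R\|+C(1+T)\lambda^{-1}\|\Lambda^3\psi_R\| .
\]
Since $\|\Lambda^3\psi_R\|\le R\|\psi\|$, the choice $R=\lambda^{1/2}$ gives \eqref{limit}. If $\psi\in D(\Lambda^{3(1-s)})$, the spectral theorem gives
\[
  \|\psi-\psi_R\|\le R^{s-1}\|\Lambda^{3(1-s)}\psi\|,\qquad
  \|\Lambda^3\psi_R\|\le R^{s}\|\Lambda^{3(1-s)}\psi\| ,
\]
and the choice $R=\lambda$ gives \eqref{main}.
\end{proof}

\begin{rem}
The same argument treats the original problem in $\R^3$, without a separate transfer result. Let $H_\lambda^{\R^3}$ be any self-adjoint extension of the Euclidean Hamiltonian from $C_0^\infty(\R^3)$. Let $J_\lambda f$ be the function $S_\gamma U_\lambda\chi_\lambda f$, carried to the tubular neighborhood and extended by zero. Then $\|J_\lambda\|\le1$ and, by locality,
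\[
  \|(H_\lambda^{\R^3}J_\lambda-J_\lambda\Lt)f\|=\|(L_\lambda\chi_\lambda-\chi_\lambda\Lt)f\|
  \qquad\text{for } f\in\Ss .
\]
Duhamel's formula with $J_\lambda$ in place of $\chi_\lambda$, followed by \eqref{compare} for $L_{0,\lambda}$, gives for $\psi\in\Ss$ and $t\ge0$
\[
  \big\|e^{-itH_\lambda^{\R^3}}J_\lambda\psi-J_\lambda e^{-itL_{0,\lambda}}\psi\big\|_{L^2(\R^3)}
  \le C(1+t)\lambda^{-1}\|\Lambda^3\psi\| .
\]
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCM} N. Ben Abdallah, F. Castella and F. M\'ehats, \emph{Time averaging for the strongly confined nonlinear Schr\"odinger equation, using almost-periodicity}, J. Differential Equations \textbf{245} (2008), 154--200.

\bibitem{BCFLL} I. Burghardt, R. Carles, C. Fermanian Kammerer, B. Lasorne and C. Lasser, \emph{Separation of scales: dynamical approximations for composite quantum systems}, J. Phys. A \textbf{54} (2021), 414002; arXiv:2012.08373.

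\bibitem{daC} R. C. T. da Costa, \emph{Quantum mechanics of a constrained particle}, Phys. Rev. A \textbf{23} (1981), 1982--1987.

\bibitem{dO} G. de Oliveira, \emph{Quantum dynamics of a particle constrained to lie on a surface}, arXiv:1310.6651. We refer to the version dated August 29, 2014.

\bibitem{FC} G. Ferrari and G. Cuoghi, \emph{Schr\"odinger equation for a particle on a curved surface in an electric and magnetic field}, Phys. Rev. Lett. \textbf{100} (2008), 230403.

\bibitem{FMS} R. L. Frank, F. M\'ehats and C. Sparber, \emph{Averaging of nonlinear Schr\"odinger equations with strong magnetic confinement}, arXiv:1611.01574.

\bibitem{FH} R. Froese and I. Herbst, \emph{Realizing holonomic constraints in classical and quantum mechanics}, Comm. Math. Phys. \textbf{220} (2001), 489--535; arXiv:math-ph/9909007.

\bibitem{JK} H. Jensen and H. Koppe, \emph{Quantum mechanics with constraints}, Ann. Phys. \textbf{63} (1971), 586--591.

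\bibitem{KRT} D. Krej\v{c}i\v{r}\'{i}k, N. Raymond and M. Tu\v{s}ek, \emph{The magnetic Laplacian in shrinking tubular neighbourhoods of hypersurfaces}, arXiv:1303.4753.

\bibitem{WT} J. Wachsmuth and S. Teufel, \emph{Effective Hamiltonians for constrained quantum systems}, Mem. Amer. Math. Soc. \textbf{230} (2014), no. 1083; arXiv:0907.0351.

\end{thebibliography}

\end{document}
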